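\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.} }
\newenvironment{st}[1]{\head{#1}\itshape}{\par\medskip}
\title{A DIFFERENTIABLE SPHERE THEOREM UNDER THE SHIOHAMA--XU PINCHING CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M^n$, $n\ge4$, be an oriented complete submanifold of a space form $F^{n+p}(c)$, $c\ge0$, satisfying the optimal topological pinching condition $\sup_M(S-\alpha(n,H,c))<0$. Liu, Xu, Ye and Zhao conjectured that $M$ is diffeomorphic to $S^n$. We prove this for all immersed hypersurfaces and, in every codimension, for submanifolds with flat normal bundle. More generally, we prove it under an explicit bound on the normal curvature, which is automatic wherever $nH^2\ge c$ or $S\le\frac58nc$. The proof continues the mean curvature flow of an immersion through its singularities and smooths its track to a disc bounded by $M$.
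\end{abstract}

\section*{1. Introduction}

A sphere theorem for submanifolds recognizes the sphere from the size of the second fundamental form. Let $M^n$ be a connected manifold immersed in the simply connected space form $F^{n+p}(c)$, $c\ge0$. We write $S$ for the squared norm of the second fundamental form $h$, and $H=\frac1n|\tr h|$. Building on work of Lawson and Simons \cite{LS}, Shiohama and Xu \cite{SX} found the best bound on $S$ that determines the topology of $M$. It is
$$\alpha(n,H,c)=nc+\frac{n^3}{2(n-1)}H^2-\frac{n(n-2)}{2(n-1)}\sqrt{n^2H^4+4(n-1)cH^2}.$$

\begin{st}{Theorem A}
An oriented complete submanifold $M^n$, $n\ge4$, with $\sup_M(S-\alpha(n,H,c))<0$ is homeomorphic to $S^n$.
\end{st}

Xu and Gu \cite{XG} determined the smooth structure under a stronger hypothesis, using the Ricci flow. For proofs by mean curvature flow see \cite{AB,Ba}.

\begin{st}{Theorem B}
An oriented complete submanifold $M^n$ with $\sup_M\big(S-\frac{n^2H^2}{n-1}-2c\big)<0$ is diffeomorphic to $S^n$.
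\end{st}

The two bounds agree if $c=0$. If $c>0$, the second is smaller for every $H$, and at $H=0$ they are $nc$ and $2c$. Liu, Xu, Ye and Zhao \cite{LXYZ} conjectured a positive answer to the following question; see also \cite[Conjecture 1]{LX}.

\begin{st}{Problem 1.1}
Can ``homeomorphic'' be replaced by ``diffeomorphic'' in Theorem A?
\end{st}

Xu and Zhao \cite{XZ} settled the low dimensions.

\begin{st}{Theorem C}
The answer to Problem 1.1 is positive for $n=4,5,6$.
\end{st}

For $n\ge7$, where exotic spheres occur, the closest earlier result is that of Lei and Xu \cite{LX}; see also Pu \cite{Pu}. The pinching function of Lei and Xu equals $\alpha(n,H,c)$ when $H^2$ exceeds a threshold asymptotic to $2c/\sqrt n$, but it is at most $2\sqrt{n-1}\,c$ at $H=0$. Vlachos \cite{Vl} recently obtained homological versions of Theorem A in other ambient manifolds.

In this paper we reach the bound $\alpha(n,H,c)$ for all values of $H$. Let $|R^\perp|^2=\sum_{\alpha,\beta}|[h^\alpha,h^\beta]|^2$ be the squared norm of the normal curvature, and put
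$$\beta(n,H,c)=nH^2+\frac n8\Big(\sqrt{9H^2+8c}-H\Big)^2 .$$

\begin{st}{Theorem 1.1}
Let $M^n$, $n\ge4$, be an oriented complete submanifold of $F^{n+p}(c)$, $c\ge0$, such that
\begin{equation}\label{SX}\sup_M\big(S-\alpha(n,H,c)\big)<0.\end{equation}
Suppose that at every point where $nH^2<c$ we have
\begin{equation}\label{NC}S+\tfrac12|R^\perp|<\beta(n,H,c).\end{equation}
Then $M$ is diffeomorphic to $S^n$.
\end{st}

Since $\alpha(n,H,c)\le\beta(n,H,c)$, this solves Problem 1.1 when $R^\perp=0$.

\begin{st}{Theorem 1.2}
Let $M^n$, $n\ge4$, be an oriented complete submanifold of $F^{n+p}(c)$, $c\ge0$, satisfying \eqref{SX}. If $p=1$, or more generally if the normal bundle is flat, then $M$ is diffeomorphic to $S^n$.
\end{st}

Example 4.1 shows that the bound in \eqref{SX} is optimal at every value of $H$. With no assumption on the normal bundle we obtain the following.

\begin{st}{Theorem 1.3}
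Let $M^n$, $n\ge4$, be an oriented complete submanifold of $F^{n+p}(c)$, $c\ge0$, satisfying \eqref{SX}. If $S\le\frac58nc$ at every point where $nH^2<c$, then $M$ is diffeomorphic to $S^n$.
\end{st}

For $n\ge7$ this contains Theorem B, whose bound is less than $\frac{19}6c$ where $nH^2<c$. Compared with \cite{LX}, it raises the bound for small $H$ from order $\sqrt n$ to the optimal order $n$.

\head{Remark 1.1} Embeddedness is never assumed. (For embedded hypersurfaces with $n\ge5$, Theorem 1.2 follows from Theorem A and the smooth Schoenflies theorem.) We do not solve Problem 1.1 in full. The remaining case requires a point with $nH^2<c$, $S>\frac58nc$ and $R^\perp\ne0$; see Remark 4.1.

\medskip
We first show that \eqref{NC} is preserved by the mean curvature flow. The function $\beta(n,H,c)$ is the Clifford bound $a(n,k,H,c)$ of \cite{Vl} with $k=n/3$. The case $k=1$ served as a barrier in \cite{LX}, and normal curvature enters the pinching conditions for surfaces in \cite{BN}. We do not exclude singularities. We separate the sheets of the immersion at a singular time by means of the heat equation, and continue the flow using the classification of Bamler and Lai \cite{BL2}. Finally we smooth the track of the flow, adapting an idea that Bamler, Schulze and Wang \cite{BSW} use for hypersurfaces.

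\section*{2. Notation and lemmas}

Until the proofs of Theorems 1.1--1.3 we assume $n\ge7$. Let $k_0$ be the largest integer less than $n/3$, and let $N=n+p+1$.

Consider a mean curvature flow $\partial_tX=\bH$ in $\R^N$, with second fundamental form $A$ and $\bH=\tr A$. Put $\square=\partial_t-\Delta$. If the flow starts in the unit sphere, then at time $t$ it lies in the sphere $|X|^2=1-2nt$, whose curvature $c=c(t)$ satisfies $c'=2nc^2$. The symbols $h,H,S$ refer to this sphere, so that
$$|A|^2=S+nc,\qquad|\bH|^2=n^2(H^2+c).$$
We also allow $c=0$, meaning an arbitrary Euclidean flow with $h=A$. After accounting for the shrinking of the sphere, the evolution equation of \cite{AB,Ba} reads
\begin{equation}\label{ev}
\square h^\alpha=\sum_\beta\langle h^\alpha,h^\beta\rangle h^\beta+\sum_\beta[h^\beta,[h^\beta,h^\alpha]]+2c(\tr h^\alpha)g.
\end{equation}
At a given point, choose the normal frame so that $\tr h^1=nH$. Let $B^\alpha$ be the trace-free part of $h^\alpha$, and set
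$$s=|B|^2,\quad s_1=|B^1|^2,\quad z=nH^2,\quad\rho=|R^\perp|,$$
$$f=s+\tfrac12\rho,\qquad\Psi=\beta(n,H,c)-z.$$
Then \eqref{NC} says $f<\Psi$. The function $f$ is the same whether computed in the sphere or in $\R^N$.

Differential inequalities are understood in the barrier sense. Thus $\square f\le a$ at a point means that some smooth function touching $f$ from below there satisfies the inequality, and similarly from above for lower bounds.

For symmetric matrices we use the inequalities of \cite{CDK} and \cite{GT,Lu}:
\begin{equation}\label{dd}
|[C^1,C^2]|^2\le2|C^1|^2|C^2|^2,\qquad\sum_{\alpha,\beta}|[C^\alpha,C^\beta]|^2\le\Big(\sum_\alpha|C^\alpha|^2\Big)^2.
\end{equation}
In particular $\rho\le s$. Put $\cR_{\alpha\beta}=\sum_k[\nabla_kh^\alpha,\nabla_kh^\beta]$ and $E=|\nabla B|^2-\frac12|\cR|$. By \eqref{dd}, $E\ge\frac12|\nabla B|^2$.

\begin{st}{Lemma 2.1}
$\square f\le-2E+2f(f+z)-z(f-s_1)$.
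\end{st}

\noindent\textbf{Proof.} Let $\Gamma_{\alpha\beta}=\langle B^\alpha,B^\beta\rangle$ and $Z^\alpha=\sum_\beta[B^\beta,[B^\beta,B^\alpha]]$. By \eqref{ev},
$$\square B^\alpha=(\Gamma B)^\alpha+z\delta_{\alpha1}B^1+Z^\alpha,\qquad\square s=-2|\nabla B|^2+2(|\Gamma|^2+\rho^2+zs_1).$$
Diagonalizing $\Gamma$ and using \eqref{dd} gives
$$|\Gamma|^2+\tfrac12\rho^2\le s^2,\qquad\langle Z,\Gamma B\rangle=\tfrac12\sum_{\alpha\ne\beta}(\Gamma_{\alpha\alpha}+\Gamma_{\beta\beta})|[B^\alpha,B^\beta]|^2\le\tfrac12s\rho^2.$$
In any frame $\langle Z^1,B^1\rangle\le\frac12\rho^2$. The quadratic form $C\mapsto\sum\langle[B^\alpha,B^\beta],[C^\alpha,C^\beta]\rangle$ has norm at most $\rho$ by \eqref{dd}, and its polarization at $(B,C)$ is $\langle Z,C\rangle$. Hence $|Z|^2\le s\rho^2$. Where $\rho>0$, Kato's inequality now gives
$$\square\rho\le\frac2\rho\langle Z,\square B\rangle+2|\cR|\le\rho(3s+z)+2|\cR|.$$
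Where $\rho=0$ we use the barrier $0$. Therefore
$$\tfrac12\square f\le-E+\big(s^2+\tfrac34s\rho+\tfrac12\rho^2\big)+z\big(s_1+\tfrac14\rho\big)\le-E+f^2+\tfrac12z(f+s_1).$$
This proves Lemma 2.1.

\medskip
Put $\xi=3H/\sqrt{9H^2+8c}\in[0,1]$ and $\kappa=\frac n{72}(9H^2+8c)$. Then
\begin{equation}\label{par}
z=8\xi^2\kappa,\qquad nc=9(1-\xi^2)\kappa,\qquad\Psi=(3-\xi)^2\kappa,
\end{equation}
and consequently
\begin{equation}\label{cmp}
\frac{|\bH|^2}{2n}\le\Psi\le\frac z2+nc\le\frac{|\bH|^2}n.
\end{equation}

\begin{st}{Lemma 2.2}
Where $f\le\Psi$ and $\Psi>0$, there is a function $\Lambda$ with $z+s_1\le\Lambda\le4\Psi$ such that
$$\square(\theta\Psi-f)\ge2\Lambda(\theta\Psi-f)\qquad\text{for all }\theta\in[0,1].$$
\end{st}

\noindent\textbf{Proof.} Define
$$\sigma=\frac{\xi(3\xi-1)}{3-\xi}\in[-1,1],\qquad\Lambda=\Psi+z-\sigma(\Psi-s_1).$$
The bounds on $\Lambda$ follow from $s_1\le\Psi$ and $z\le2\Psi$. By \eqref{par}, $\sigma\Psi\le z/2$, so $\sigma f\le z/2$. Also $\Lambda-(f+z)=(1-\sigma)(\Psi-f)-\sigma(f-s_1)$. Hence Lemma 2.1 gives
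\begin{equation}\label{ef}\square f\le2\Lambda f-2E.\end{equation}
If $H=0$ at the point, then $nc$ is an upper barrier for $\Psi$ and $\square(nc)=2\Lambda\Psi$, so we are done.

Suppose $H>0$. Let $w^\alpha$ be the components of $\nabla\tr h$, and put
$$a=|w^1|,\quad b^2=\sum_{\alpha>1}|w^\alpha|^2,\quad m=3\xi-\xi^3,\quad l=\xi+\xi^{-1}.$$
With $q_1=\frac54-\frac38m$ and $q_2=\frac54-\frac38l$, differentiation gives
$$\Psi_{HH}=2nq_1,\qquad H\Psi_H=2q_2z=2\sigma\Psi,\qquad c\Psi_c=(1-\sigma)\Psi.$$
By \eqref{par}, $\sigma(\Psi+z+nc)=\Psi+z-nc$, so $\Lambda=nc+\sigma(z+s_1+nc)$. The trace of \eqref{ev} therefore yields
\begin{equation}\label{eP}\square\Psi=2\Lambda\Psi-\tfrac2n(q_1a^2+q_2b^2).\end{equation}
Since $E\ge0$, it remains to prove $nE\ge q_1a^2+q_2b^2$.

By the Codazzi equation,
$$\nabla_kh^\alpha_{ij}=U^\alpha_{kij}+\tfrac1{n+2}(w^\alpha_k\delta_{ij}+w^\alpha_i\delta_{jk}+w^\alpha_j\delta_{ik})$$
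with $U^\alpha$ totally symmetric and trace-free. Substituting, we find
\begin{equation}\label{kato}|\nabla B|^2=|U|^2+\frac{2(n-1)}{n(n+2)}(a^2+b^2)\ge\frac4{3n}(a^2+b^2),\end{equation}
$$(\cR_{\alpha\beta})_{ij}=\sum_k[U_k^\alpha,U_k^\beta]_{ij}+\frac{w^\alpha_iw^\beta_j-w^\alpha_jw^\beta_i}{n+2}.$$
Thus $|\cR|\le|U|^2+D/(n+2)$, where $D=\sqrt{4a^2b^2+2b^4}\le\sqrt2(a^2+b^2)$. As $n\ge7$,
$$nE\ge\frac{2(n-1)}{n+2}(a^2+b^2)-\frac n{2(n+2)}D\ge\frac43(a^2+b^2)-\frac7{18}D.$$
On the other hand, $m\le2\le l$ and $ml=3+2\xi^2-\xi^4\ge3$, so
$$ma^2+lb^2\ge m\big(a^2+\tfrac12b^2\big)+\tfrac12lb^2\ge\sqrt{3/2}\,D.$$
Since $\frac38\sqrt{3/2}>\frac7{18}$, we get $q_1a^2+q_2b^2\le\frac54(a^2+b^2)-\frac7{18}D\le nE$. This proves Lemma 2.2.

\begin{st}{Lemma 2.3}
{\rm(i)} A closed minimal submanifold of a sphere with $f<nc$ is totally geodesic.

{\rm(ii)} Let $\Sigma^n\to\R^N$ be connected and properly immersed, with polynomial area growth and $\bH=-X^\perp/2$. Suppose that $|\nabla A|\le C|\bH|^2$ and, with $c=0$, that $f\le(1-\varepsilon)z/2$ for some $\varepsilon>0$. Then $\Sigma$ is an embedded plane or cylinder $\R^k\times S^{n-k}(\sqrt{2(n-k)})$ with $k\le k_0$.
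\end{st}

\noindent\textbf{Proof.} In both cases consider the self-similar flow. In (i), $\square f=2ncf-\Delta f$. At a maximum of $f$, Lemma 2.1 gives $ncf\le f^2$, so $f=0$.

In (ii), $\Psi=z/2$ and $q_1=q_2=\frac12$. On $f$ and $\Psi$ we have $\square=1-\mathcal L$, where $\mathcal L=\Delta-\frac12\nabla_{X^T}$. By \eqref{ef}, \eqref{eP} and \eqref{kato},
$$\Psi\mathcal Lf-f\mathcal L\Psi\ge\big(\Psi-\tfrac34f\big)|\nabla B|^2\ge\tfrac14\Psi|\nabla B|^2.$$
This holds distributionally, because Kato's inequality does. The left side has integral zero against $e^{-|X|^2/4}$, since $|\Psi\nabla f|+|f\nabla\Psi|\le C|X|^5$. So $\nabla h=0$ where $\Psi>0$. Hence either $\Sigma$ is a plane, or $h$ is parallel and $z>0$.

In the second case $\square h=\frac12h$, and the Ricci equation gives $[h^1,h^\alpha]=0$. The trace of \eqref{ev} gives $z+s_1=\frac12$ and $\langle h^1,h^\alpha\rangle=0$ for $\alpha>1$. Pairing \eqref{ev} with $h^\alpha$ and summing over $\alpha>1$, we get $\frac12(s-s_1)\le2(s-s_1)^2$. But $s<z/2\le\frac14$, so $s=s_1$. Thus $\Sigma$ is a hypersurface of an affine $(n+1)$-plane with parallel second fundamental form, and so it covers a cylinder. Here $k/(n-k)=s/z<\frac12$, and such a cylinder is simply connected. This proves Lemma 2.3.

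\medskip
From now on a \emph{flow} is an $n$-dimensional integral Brakke flow that is unit-regular, that is, smooth near every point of Gaussian density one. We use the standard compactness, monotonicity, local regularity and stratification theorems \cite{Br,Il,SW,W1,W2}. All rescalings are parabolic.

Let $C_k$, $k\le k_0$, denote any rotation of the shrinking cylinder $\R^k\times S^{n-k}$ with multiplicity one. Its Gaussian density lies in $(\sqrt2,\frac32)$. A point is \emph{cylindrical of type $k$} if $C_k$ is a tangent flow there. A \emph{model of type $k$} is an ancient flow that lies in an affine $(n+1)$-plane and has $C_k$ as a tangent flow at $-\infty$. We quote three results.

\begin{st}{Lemma 2.4 \rm(Bamler--Lai \cite{BL1,BL2})}
A model is smooth, convex and noncollapsed before its extinction time, with bounded curvature up to any earlier time. It is a shrinking cylinder, or the product of an ancient oval or a translator with a Euclidean factor. A sequence of models of type at most $k$ subconverges to a model of type at most $k$, a static plane of multiplicity one, or the empty flow.
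\end{st}

\begin{st}{Lemma 2.5 \rm(Colding--Ilmanen--Minicozzi \cite{CIM})}
A possibly singular self-shrinker in $\R^{n+1}$ of entropy at most $2$, which is smooth and sufficiently $C^2$-close to a cylinder in a sufficiently large ball, is a cylinder.
\end{st}

\begin{st}{Lemma 2.6 \rm(elliptic regularization \cite{Il,SW,W2,W3})}
Let $Z$ be a compact $n$-rectifiable set of finite measure in a closed Riemannian manifold, and suppose that $Z$ is a cycle mod $2$. There is an integral Brakke flow $(\mu_t)_{t\ge0}$, unit-regular for $t>0$, with $\mu_t\to\mu_0=\mathcal H^n|_Z$ as $t\to0$.
\end{st}

\section*{3. Mean curvature flow through singularities}

We first transfer the description of cylindrical points in \cite{BL2} to higher codimension, a possibility noted there. We say that a flow is \emph{$\delta$-close to $C_k$ at scale $r$} if its rescaling by $1/r$ is, in $B_{1/\delta}\times[-2,-1]$, a multiplicity one graph over some $C_k$ with $C^2$ norm at most $\delta$. The next proof adapts an argument of Colding and Minicozzi \cite{CM} to Brakke flows.

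\begin{st}{Lemma 3.1}
There is $\delta>0$ such that every ancient flow in $\R^N$ of entropy at most $2$ that is $\delta$-close to $C_k$ at all scales $r\ge1$ is a model of type $k$.
\end{st}

\noindent\textbf{Proof.} Let $\Phi$ be the backward heat kernel and $\phi=\bH+X^\perp/(2|t|)$. For an affine function $\ell$ put
$$I_t(\ell)=\int\ell^2\Phi\,d\mu_t,\qquad J_t(\ell)=|t|\int(2|\nabla\ell|^2+\ell^2|\phi|^2)\Phi\,d\mu_t.$$
By the weighted monotonicity formula, $I_t$ is nonincreasing and $-|t|I_t'\ge J_t$ for almost every $t$. Rescale such a time $t\le-1$ to $-1$. The first variation formula for the field $\ell^2\Phi X$ gives
$$\tfrac12\int|X|^2\ell^2\Phi=\int\big(n\ell^2+2\ell\langle\nabla\ell,X\rangle+\ell^2\langle\phi,X\rangle\big)\Phi,$$
so $\int|X|^2\ell^2\Phi\le C(I+J)$. Thus, if $J(\ell)\le2I(\ell)$, we can cut $\ell$ off outside a large ball and transplant it to the cylinder with small relative error. The spectrum of $-2\mathcal L$ on the cylinder starts with $0$, then $1$ with multiplicity $n+1$, and the rest is at least $2$.

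Suppose that at some time $t_0\le-1$ the support spans an affine space of dimension at least $n+2$. Then for $t\le t_0$ the form $I_t$ is positive definite on a fixed $(n+3)$-dimensional space of affine functions containing the constants. For small $\delta$, the min-max principle gives $\tr(I_t^{-1}J_t)\ge n+\frac52$ on this space. Hence $\det I_t\ge C^{-1}|t|^{n+5/2}$ as $t\to-\infty$. But the entropy bound and Hadamard's inequality give $\det I_t\le C|t|^{n+2}$, a contradiction.

So each early slice spans an affine $(n+1)$-plane. Since $I_t$ is nonincreasing, all slices lie in the same plane. Lemma 2.5 applied to a tangent flow at $-\infty$ finishes the proof.

\medskip
The next argument follows \cite{CHHW,BL2}.

\begin{st}{Lemma 3.2}
Let $P_0$ be a cylindrical point of type $k$ of a flow $\cM$. Let $P_i\to P_0$ lie in the support, and let $r_i\to0$. Then $r_i^{-1}(\cM-P_i)$ subconverges to a multiplicity one plane or to a model of type at most $k$.
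\end{st}

\noindent\textbf{Proof.} Put $\cM_i=\cM-P_i$. All blow-up limits have entropy less than $\frac32$. There are $R_i\to0$ with $R_i/r_i\to\infty$ and $R_i^{-1}\cM_i\to C_k$. We show by induction on $k$ that the existence of such $R_i$ implies the conclusion.

Let $\tau_i$ be the infimum of those $\tau\ge r_i$ for which $\cM_i$ is $\delta/2$-close to $C_k$ at all scales in $[\tau,R_i]$. Then $R_i/\tau_i\to\infty$, and by Lemma 3.1 the flows $\tau_i^{-1}\cM_i$ subconverge to a model of type $k$. If $\tau_i/r_i$ is bounded along a subsequence, we are done.

Otherwise, by the choice of $\tau_i$, this model is not $C_k$. By monotonicity and Lemma 2.4, its tangent flow at the origin is a plane or $C_l$ with $l<k$. A diagonal argument gives new scales $R_i$, with $R_i/r_i\to\infty$, at which $\cM_i$ converges to this tangent flow. We conclude by local regularity or by induction. This proves Lemma 3.2.

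\medskip
Let $\varrho(P)$ be the supremum of the radii $r$ for which the flow is smooth with $|A|\le1/r$ in the parabolic ball of radius $r$ about $P$.

\begin{st}{Lemma 3.3}
Let $P_0$ be a cylindrical point of type at most $k_0$.

{\rm(i)} All singular points near $P_0$ are cylindrical of type at most $k_0$.

{\rm(ii)} At regular points near $P_0$, the product $\varrho|\bH|$ lies between two positive constants and $|\nabla A|\le C|\bH|^2$, with constants depending only on $n$. As $P\to P_0$ we have $|\bH|\to\infty$ and $\limsup nf/|\bH|^2\le k_0/(n-k_0)$.

{\rm(iii)} For each neighborhood $U$ of $P_0$, all regular points close enough to $P_0$ lie in one component of the regular part of $U$.
\end{st}

\noindent\textbf{Proof.} (i) Tangent flows at singular points $P_i\to P_0$ subconverge to a self-similar limit as in Lemma 3.2. It is not a plane, by local regularity, so it is a cylinder. Lemma 3.1 then applies to the tangent flows at $P_i$ for large $i$.

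(ii) By Lemma 2.4, the models of type at most $k_0$, based at a regular point with $\varrho=1$, form a compact family. Their mean curvature is positive. So on all these models $\varrho|\bH|$ is comparable to $1$ and $|\nabla^jA|\le C(j)|\bH|^{j+1}$. The supremum of $|A|^2/|\bH|^2$ over the family is attained. On a model attaining it, the strong maximum principle makes this ratio constant at all earlier times. Comparing with the cylinder at $-\infty$, we get
\begin{equation}\label{mod}|A|^2\le\frac{|\bH|^2}{n-k_0}\quad\text{on all models of type at most }k_0.\end{equation}
Now apply Lemma 3.2 with $r_i=\varrho(P_i)$. The limit is not a plane, and the convergence is smooth near the base point.

(iii) For $P=(x,t)$ in the support, let $K(P,r)$ be the part of the support in $\bar B(x,3\sqrt n\,r)\times[t-4r^2,t-r^2]$. A plane or model through the origin is smooth and connected at negative times. So by Lemma 3.2, $K(P,r)$ lies in one component of the regular part of $U$, for $P$ near $P_0$ and $r\le r_0$. The support at time $t-\tau$ meets $\bar B(x,\sqrt{2n\tau})$. Hence $K(P,r)$ meets $K(P,r/2)$, and $K(P,r_0)$ meets $K(P_0,r_0)$ for $P$ close to $P_0$. If $P$ is regular, then $K(P,r)$ lies in the component of $P$ for small $r$. This proves Lemma 3.3.

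\medskip
Now let $M^n$ be a closed submanifold of the unit sphere with $f<\Psi$. Fix $\varepsilon>0$ so that $f\le(1-\varepsilon)\Psi$ on $M$ and $2k_0/(n-k_0)<1-\varepsilon$.

An \emph{admissible flow} on $[0,T)$, where $T\le\frac1{2n}$, is a Hausdorff space $W$ with a proper continuous map $(X,t):W\to\R^N\times[0,T)$ having the following properties.
\begin{itemize}
\item[(a)] Each point has a neighborhood that is mapped homeomorphically onto the support of a flow in a relatively open set. All singular points of these flows are cylindrical of type at most $k_0$.
\item[(b)] Near $t=0$, $W$ is the smooth mean curvature flow of $M$.
\item[(c)] $|X|^2=1-2nt$, and $f\le(1-\varepsilon)\Psi$ at regular points.
\end{itemize}
The slices $W_t$ may be empty. Their singular sets have dimension at most $k_0$ and carry no mass.

A \emph{part} of $W$ over a region of spacetime is an open and closed subset of the preimage of that region. By a partition of unity, Brakke's inequality and the localized monotonicity formula hold for each part. In particular, $W$ has uniformly bounded area ratios, and a part has density at least $1$ at each point where it accumulates.

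\begin{st}{Lemma 3.4}
On the regular set of $W$ we have $|A|\le C|\bH|$ and $|\nabla A|\le C|\bH|^2$, with $C$ independent of time.
\end{st}

\noindent\textbf{Proof.} We argue as in \cite{HS}. Put $G_1=\frac2n|\bH|^2-|A|^2=z+nc-s$. By (c) and \eqref{cmp}, $G_1\ge\frac\varepsilon n|\bH|^2$. The standard evolution inequalities \cite{AB} and \eqref{kato} give
$$\square G_1\ge\tfrac27|\nabla A|^2-CG_1^2,\qquad\square|\nabla A|\le CG_1|\nabla A|.$$
For large $L$, the function $|\nabla A|-LG_1$ is negative at $t=0$ and, by Lemma 3.3, near every singular point. At a first zero we would have $0\le(2CL-\frac27L^3)G_1^2$, which is false for large $L$. This proves Lemma 3.4.

\begin{st}{Lemma 3.5}
Let $T<\frac1{2n}$ and $y\in\R^N$, or let $T=\frac1{2n}$ and $y=0$. Rescale $W$ about $(y,T)$ by factors tending to infinity. After passing to a subsequence and changing the factors by bounded ratios, there are finitely many planes or cylinders $\Sigma_1,\dots,\Sigma_m$ as in Lemma 2.3, possibly none and not necessarily distinct, with the following property.

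For each large $R$ and all large $i$, the $i$-th rescaled slice at time $-1$ splits over $B_R$ into disjoint open sets $\Sigma^i_0,\dots,\Sigma^i_m$. The area of $\Sigma^i_0$ tends to zero. For $j\ge1$, $\Sigma^i_j$ is a regular graph converging to $\Sigma_j\cap B_R$ in $C^2$. If $T=\frac1{2n}$, all $\Sigma_j$ are round spheres.
\end{st}

\noindent\textbf{Proof.} By monotonicity we may assume that $\int|\bH+X^\perp/2|^2e^{-|X|^2/4}\to0$ on these slices. So the area of $\{|\bH|\ge2R\}$ over $B_{R+1}$ tends to zero.

By Lemmas 3.3 and 3.4, $1/|\bH|$ is uniformly Lipschitz along the regular set of a slice and tends to zero at singular points. Fix $R'\ge4R$. A point over $B_R$ with $4R\le|\bH|\le R'$ is the center of a regular intrinsic ball of definite area on which $|\bH|\ge2R$. Hence there is no such point for large $i$.

The set $\{|\bH|<4R\}$ is therefore open and closed over $B_R$, and its complement has area tending to zero. On this set $A$, $\nabla A$ and the area are bounded. By a diagonal argument, these sets converge as immersions, locally in $C^2$, to a properly immersed self-shrinker of finite Gaussian area. The limit inherits (c) and Lemma 3.4.

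If $T<\frac1{2n}$, the rescaled values of $c$ tend to zero, and Lemma 2.3(ii) applies to each component. If $T=\frac1{2n}$, the limit is minimal in the sphere $|X|^2=2n$, and Lemma 2.3(i) applies. Each component has Gaussian area at least $1$, so there are finitely many. This proves Lemma 3.5.

\medskip
The next lemma shows that these sheets do not join up before time $T$.

\begin{st}{Lemma 3.6}
Let $T<\frac1{2n}$ and $y\in\R^N$. Over some set $B(y,r)\times(T-r^2,T)$, the space $W$ is a finite disjoint union of parts, each having density less than $2$ at $(y,T)$.
\end{st}

\noindent\textbf{Proof.} Take $R$ large and then $i$ large, and work in the $i$-th rescaled flow of Lemma 3.5 for $-1\le t<0$. Here $c\le1$. Constants will not depend on $R$ or $i$. Put $G=\Psi-f\ge\varepsilon\Psi$. By Lemma 2.2 and \eqref{cmp},
\begin{equation}\label{G}\square G\ge2\Lambda G,\qquad\max\{0,G-n\}\le\Lambda\le4G/\varepsilon.\end{equation}

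We use the following maximum principle on the regular set. Suppose that $\phi\le0$ at $t=-1$, that $\phi\le o(G)$ at each singular point, and that $\square\phi\le(\Lambda+C)\phi$ where $\phi>0$. Then $\phi\le0$. Indeed, for $\eta>0$ the function $\phi-\eta e^{(C+1)t}G$ is negative initially and near the singular set, and by \eqref{G} it cannot have a first zero.

Apply Lemma 3.5 over $B_{3R}$ and fix $j\ge1$. Let $\chi$ be a cutoff function equal to $1$ on $B_1$ and supported in $B_2$. On the regular set, solve $\square v=0$ with initial value $\chi(X/R)$ on $\Sigma^i_j$ and $0$ elsewhere. A solution with $0\le v\le1$ is obtained as a limit of Dirichlet solutions on an exhaustion by finite stacks of product domains.

Near a singular point of the initial slice, extend $v$ by zero to earlier times; it remains a solution. Interior estimates and Lemma 3.3(ii) then give $|\nabla v|\le C|\bH|=o(G)$ at every singular point.

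By the Bochner formula and the Gauss equation, $\square|\nabla v|\le\nu|\nabla v|$, where $\nu$ is the largest eigenvalue of $cg+\sum_\alpha(h^\alpha)^2$. Since $n\ge7$ and $s\le\frac z2+nc$,
$$\nu\le c+H^2+2H\sqrt{s_1}+s\le\tfrac73H^2+\tfrac34s_1+\tfrac12z+(n+1)c\le\tfrac56\Lambda+n+1.$$
By \eqref{G} and concavity,
$$\square(1+G)^{5/12}\ge\big(\tfrac56\Lambda-C\big)(1+G)^{5/12},$$
$$\square\big(1-(1+G)^{-1/6}\big)\ge\tfrac14(1+G)^{5/6}-C.$$
Comparing $|\nabla v|$ with $CR^{-1}e^{C(t+1)}(1+G)^{5/12}$, we obtain
$$\square\big(v(1-v)\big)=2|\nabla v|^2\le CR^{-2}(1+G)^{5/6}.$$
Initially $v(1-v)\le|X|^2/R^2$. We compare $v(1-v)$ with
$$R^{-2}\Big(|X|^2+L_1\big(1-(1+G)^{-1/6}\big)+L_2(t+1)\Big),$$
where $L_1$ and then $L_2$ are large constants. This gives
$$v(1-v)\le R^{-2}(|X|^2+C).$$

For large $R$, then, $v=v_j$ never takes the value $\frac12$ over $B_{R/4}\times[-1,0)$. By Lemma 3.3(iii), the sign of $v_j-\frac12$ extends to a locally constant function across the singular set. The signs for $j=1,\dots,m$ divide $W$ over this region into finitely many parts. The initial slice of each part lies in a single one of $\Sigma^i_0,\dots,\Sigma^i_m$. By the localized monotonicity formula, its density at the origin is less than $2$ if $R$ and $i$ are large. This proves Lemma 3.6.

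\begin{st}{Lemma 3.7}
A locally injective continuous map $X$ from a compact metric space $(Z,d)$ to $\R^q$ is the composition of an embedding into a $q$-manifold $Y$ with a local diffeomorphism $Y\to\R^q$.
\end{st}

\noindent\textbf{Proof.} By compactness there are $a,\eta>0$ such that $a\le d(w,w')\le2a$ implies $|X(w)-X(w')|>2\eta$. Glue the balls $B(X(w),\eta)$, $w\in Z$, along their full overlaps whenever $d(w,w')<a$. This is an equivalence relation by the choice of $\eta$. Two balls are either glued along their full overlap or disjoint in the quotient, so the quotient $Y$ is Hausdorff. This proves Lemma 3.7.

\begin{st}{Theorem 3.1}
There are an admissible flow $W$ and a time $T_1>0$ such that $W_{T_1}$ is regular and is a finite, possibly empty, union of standard spheres.
\end{st}

\noindent\textbf{Proof.} By short time existence and Zorn's lemma, there is an admissible flow on some $[0,T)$ with no admissible extension. Suppose that $T<\frac1{2n}$.

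\emph{Step 1: the slice at time $T$.} Shrink the neighborhoods in Lemma 3.6 so that each part has density less than $2$ at all points up to time $T$. These parts are then embedded, and we call them sheets. At a point $(y,T)$, the germs of two sheets $V,V'$ are equal or disjoint. Indeed, $V\cap V'$ and $V\setminus V'$ cannot both have density at least $1$, and the same holds with $V,V'$ exchanged.

Taking the closure of each sheet separately therefore adds a compact slice $Z$ to $W$ at time $T$, and $(X,t)$ is locally injective on $W\cup Z$. Apply Lemma 3.7 to $X|_Z$, and give $Y$ the induced flat metric. The embedding of $Z$ extends to a lift of $X$ on a neighborhood of $Z$. By compactness, this lift is injective on every slice with $t$ near $T$. For these times $W$ is thus the support of a flow $\mu_t$ in $Y$.

By Lemma 3.5 and the density bound, every backward tangent flow at a point of $Z$ is a multiplicity one plane or some $C_k$ with $k\le k_0$. Near the planar points, the flow is smooth up to time $T$ by \cite{W2}. The other points form a closed set $Z_0$ of dimension at most $k_0<n-1$ by \cite{W1}. The area ratio bounds now give $\mu_t\to\mathcal H^n|_Z$. Cutting out balls that cover $Z_0$, with $\sum r_j^{n-1}$ arbitrarily small, shows that $Z$ is a cycle mod $2$.

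\emph{Step 2: restarting.} Regard a neighborhood of $Z$ as a subset of a closed Riemannian manifold, and continue $\mu_t$ by Lemma 2.6. For a short time the support stays near $Z$, where the metric is flat.

We check that the combined flow is regular at $(x,T)$ for $x\in Z\setminus Z_0$. Its density ratios near this point are close to $1$. So for $t>T$ it is smooth there, with $|A|\le C(t-T)^{-1/2}$ by \cite{W2}. Since $\mu_t\to\mu_T$ as $t\downarrow T$, integrating this speed bound shows that the support at time $t$ meets $B(x,C\sqrt{t-T})$. The planar tangent flow at $(x,T)$ therefore never vanishes, and Brakke's regularity theorem applies. Hence the combined flow is unit-regular. By Lemma 3.3(i) it satisfies (a) for a short time.

The function $\psi=|X|^2+2nt-1$ satisfies $\square\psi^2\le0$. So $\int\psi^2d\mu_t$ is nonincreasing, and $\psi$ remains zero on the support. By Lemma 3.3(ii), \eqref{cmp} and the choice of $\varepsilon$, we have $f<(1-\varepsilon)\Psi$ in a spacetime neighborhood of $Z_0$. Outside a smaller neighborhood, the flow is smooth and satisfies $f<\Psi$ for a short time. Lemma 2.2 with $\theta=1-\varepsilon$ and the maximum principle give (c) there. We have extended $W$, a contradiction.

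\emph{Step 3: the final time.} Thus $T=\frac1{2n}$. Apply Lemma 3.5 at $(0,T)$. For large $i$, the closed manifolds $\Sigma^i_j$, $j\ge1$, are $C^2$-close to round spheres, and they flow smoothly until the rescaled time $-\frac12$. Their tracks are open and closed in $W$ over $[-1,-\frac12]$. The remaining part has arbitrarily small initial area, so by monotonicity it is empty at time $-\frac12$. This completes the proof of Theorem 3.1.

\section*{4. Differentiable sphere theorems}

\begin{st}{Theorem 4.1}
Let $M^n$, $n\ge7$, be a homotopy sphere immersed in $F^{n+p}(c)$, $c>0$, and satisfying \eqref{NC} everywhere. Then $M$ is diffeomorphic to $S^n$.
\end{st}

\noindent\textbf{Proof.} Scale so that $c=1$, and restrict the flow $W$ of Theorem 3.1 to $[0,T_1]$. We replace $W$ by a smooth cobordism by mollifying arrival times, as in \cite{BSW}.

\emph{Step 1: smoothing the models.} By Lemma 2.4, a model of type at most $k_0$ sweeps out its whole $(n+1)$-plane. Its track is the graph $t=u(x)$ of its arrival time. By Hamilton's Harnack inequality \cite{Ha}, $u$ is concave. We have $|\nabla u|=1/|\bH|$, and the estimates in the proof of Lemma 3.3 show that $u\in C^{1,1}$ with $|\nabla^2u|\le C$. They also bound all higher derivatives where $|\nabla u|\ge\frac12$.

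On the tangent space of a regular level set, $-\nabla^2u$ has trace $1$. Its squared norm there is at most $1/(n-k_0)$ by \eqref{mod}. So it has at least $n-k_0$ eigenvalues greater than some $\gamma=\gamma(n)>0$, since otherwise
$$1\le\sqrt{(n-k_0-1)/(n-k_0)}+n\gamma.$$
As $-\nabla^2u\ge0$, the sum of the $k_0+2$ smallest eigenvalues of the full matrix $-\nabla^2u$ is at least $\gamma$ almost everywhere. This condition is convex, so it also holds for the convolution $u_\tau$ of $u$ with a radial mollifier of radius $\tau$.

Fix a cutoff function $\psi$ equal to $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and set
$$\hat u=u+\psi(|\nabla u|)(u_\tau-u).$$
Then $\hat u$ is smooth, and its graph depends continuously on the model in $C^\infty_{\rm loc}$. Uniformly over the models,
$$|\hat u-u|+|\nabla\hat u-\nabla u|\le C\tau,\qquad|\nabla^2\hat u|\le C.$$
Fix $\lambda\ll1/C$ and then $\tau\ll\lambda/C$. Where $|\nabla\hat u|\le\frac14$ we have $\hat u=u_\tau$ locally. There $\nabla^2\hat u$ has at least $n-k_0$ eigenvalues not exceeding $-\gamma/(k_0+2)$.

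\emph{Step 2: patching.} By Lemma 3.7, regard $W$ as embedded in a manifold locally identified with $\R^N\times\R$. Use the metric $r^{-2}|dX|^2+r^{-4}dt^2$, and let $r\to0$. Let $K_r$ consist of the singular points and the points with $|\bH|\ge1/(4r)$. For small $r$ it avoids the two boundary slices.

By Lemma 3.2, the flow rescaled by $1/r$ about any point of $K_r$ is $o(1)$-close to a model, uniformly over $K_r$. A planar limit is excluded by local regularity. On bounded sets, the tracks are close in Hausdorff distance, and smoothly close away from the singular set of the model. By Lemma 3.3(ii), $1/(r|\bH|)$ is uniformly close to $|\nabla u|$ on bounded sets.

Take a maximal $\lambda$-separated set $\{w_a\}$ in $K_r$, with corresponding models $u_a$. If $w_a$ is regular and $|\bH|(w_a)<1/(2r)$, let $N_a=W$. Otherwise let $N_a$ be the graph of $\hat u_a$. In the first case $\hat u_a=u_a$ in $B(w_a,10\lambda)$. So in both cases $N_a$ is smoothly $o(1)$-close to the graph of $\hat u_a$ in that ball. Models at neighboring centers have the same subsequential limits. Hence the $N_a$ are smoothly $o(1)$-close to each other on overlaps.

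Let $\Omega=\bigcup B(w_a,2\lambda)$, and let $\chi_a$ be a partition of unity on $\Omega$, subordinate to the balls $B(w_a,3\lambda)$ and with uniformly bounded derivatives. Let $\pi_a$ be the nearest point projection to $N_a$, and let $Q_a(x)$ be the orthogonal projection onto the normal space at $\pi_a(x)$. Let $Q$ be the orthogonal projection nearest to $\sum\chi_aQ_a$. By the implicit function theorem,
$$N'=\Big\{x\in\Omega:\ Q(x)\sum_a\chi_a(x)\big(x-\pi_a(x)\big)=0\Big\}$$
is a smooth $(n+1)$-manifold, smoothly $o(1)$-close to $N_a$ in $B(w_a,2\lambda)$.

The manifold $N'$ lies within distance $\lambda/2$ of $W$. A point of $\partial\Omega$ within that distance of $W$ is close to a point of $W\setminus K_r$. Around such a point $|\nabla u_a|>3$, so all the relevant $N_a$ equal $W$. It follows that $W'=N'\cup(W\setminus\Omega)$ is a smooth compact cobordism from $M$ to $W_{T_1}$.

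The function $t$ on $W'$ has no critical points outside $\Omega$. Inside $\Omega$ it is locally $C^2$-close to some $\hat u_a$ after rescaling. By Step 1, a small perturbation makes it a Morse function all of whose indices are at least $n-k_0$.

\emph{Step 3: the filling is a disc.} Cap off the spheres in $W_{T_1}$ by discs. We get a compact manifold $V^{n+1}$ with boundary $M$. Using $-t$, we see that $V$ is built from handles of index at most $k_0+1$. Using $t$, we see that it is obtained from a collar of $M$ by attaching handles of index at least $n-k_0$, and $n-k_0\ge k_0+2\ge3$.

Thus $V$ is connected and simply connected, $H_j(V)=0$ for $j>k_0+1$, and $H_j(M)\to H_j(V)$ is onto for $j\le k_0+1$. So $V$ is contractible. By the $h$-cobordism theorem \cite{Mi}, $V$ is diffeomorphic to the disc $D^{n+1}$. This completes the proof of Theorem 4.1.

\begin{st}{Lemma 4.1}
Let $n\ge7$ and $c>0$. At a point where $S<\alpha(n,H,c)$, each of the following implies \eqref{NC}:
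$${\rm(i)}\ R^\perp=0;\qquad{\rm(ii)}\ nH^2\ge c;\qquad{\rm(iii)}\ S\le\tfrac58nc.$$
\end{st}

\noindent\textbf{Proof.} Write $\alpha(n,H,c)=z+n\phi^2$ and $\Psi=n\psi^2$ with $\phi,\psi>0$, and put $b=(n-2)/\sqrt{n-1}>2$. The definitions give
$$\phi^2+bH\phi=c+H^2=\psi^2+\tfrac1{\sqrt2}H\psi.$$
Hence $\phi\le\psi$, which proves (i). In the other cases it suffices to show that $\frac32s<\Psi$, since $\rho\le s$.

In case (ii), $c+H^2\le(n+1)H^2\le2b^2H^2$. So $\phi\le bH\le(2b-\sqrt3)H$, which gives $\frac32\phi^2+\frac{\sqrt3}2H\phi\le c+H^2$. This means $\sqrt{3/2}\,\phi\le\psi$.

In case (iii), \eqref{par} gives
$$z+\tfrac23\Psi-\tfrac58nc=\big(\tfrac38-4\xi+\tfrac{343}{24}\xi^2\big)\kappa>0,$$
because the discriminant is negative. This proves Lemma 4.1.

\head{Proof of Theorem 1.1} The case $c=0$ is Theorem B, and the case $n\le6$ is Theorem C. Let $c>0$ and $n\ge7$. By Theorem A, $M$ is a closed homotopy sphere. By the hypothesis and Lemma 4.1(ii), \eqref{NC} holds everywhere. Theorem 4.1 completes the proof.

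\head{Proof of Theorems 1.2 and 1.3} Again we may assume $c>0$ and $n\ge7$. Apply Theorem 1.1 together with Lemma 4.1(i) and Lemma 4.1(iii), respectively.

\medskip
The classical Clifford products show that the bound \eqref{SX} cannot be weakened in Theorems 1.1 and 1.2.

\head{Example 4.1} For $0<\lambda\le\sqrt{n-1}$, let
$$M=S^1\Big(\frac1{\sqrt{1+\lambda^2}}\Big)\times S^{n-1}\Big(\frac\lambda{\sqrt{1+\lambda^2}}\Big)\subset S^{n+1}\subset S^{n+p}.$$
Then $R^\perp=0$, and $nH=(n-1)/\lambda-\lambda$ takes every value in $[0,\infty)$. Moreover $S=\lambda^2+(n-1)/\lambda^2=\alpha(n,H,1)$. Condition \eqref{NC} holds whenever $H>0$, but $M$ is not a sphere.

\head{Remark 4.1} Suppose that $H=0$ at a point, and that the only nonzero components of $h$ there are $h^1_{11}=-h^1_{22}=h^2_{12}=h^2_{21}$. Then $|R^\perp|=S$, and \eqref{NC} reads $S<\frac23nc$. The zeroth order terms of \eqref{ev} increase $S/c$ as soon as $S>\frac23nc$. So our maximum principle argument does not allow a coefficient smaller than $\frac12$ in \eqref{NC}, and it does not reach the remaining case of Problem 1.1.

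\end{document}
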